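# The Approximability of Temporal Vector Bin Packing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *temporal vector bin packing* (TVP), the problem of placing virtual machines with known lifetimes on few servers. Each of $n$ jobs has a fixed time window and a demand for each of $d$ resources, and it must stay on one host throughout its window. The goal is to minimize the number of hosts. For fixed $d$, the special case in which all windows coincide has approximation ratio $\Theta(\log d)$. For TVP itself, the known bounds were $\Omega(\log d)$ and $O(d)$.

We show that the linear bound is essentially optimal. Unless $\mathsf{FPT}=\mathsf{W[1]}$, every polynomial-time algorithm has ratio $\Omega(d/\log^2 d)$. This holds even for laminar windows, and even if $o(\log n)$ additional hosts are allowed.

A slight relaxation of either limit lowers the ratio exponentially. We give a polynomial-time algorithm that uses $(\ln d+13)\,\mathrm{OPT}+O(d\log d\log n)$ hosts, and a $(\ln d+14)$-approximation that runs in time $n^{O(\log\log n)}$.

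## 1 Introduction

A cloud provider serves requests for virtual machines (or *jobs*), each of which reserves processor cores, memory, bandwidth and other resources for a period of time. Several jobs can share a physical host as long as none of its resources is exhausted. If running jobs cannot be moved, a placement must fit all the jobs that arrive during the lifetime of the placed job. A basic planning question is how many hosts a known workload requires.

Formally, an instance of *temporal vector bin packing* (TVP) is a set $J$ of $n$ jobs. Job $j$ has a window $\chi_j$ of consecutive time slots and a demand vector $\bar s_j\in[0,1]^d$. We must assign each job to one host so that, on every host and at every time, the demands of the active jobs sum to at most $1$ in each coordinate. The objective is to minimize the number of hosts. As is usual for vector packing, $d$ is a constant, and the degree of a polynomial running time may depend on it.

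The same problem arises in networks, with the time slots replaced by the links of a path and the hosts by copies of the path. There it is known as interval coloring with vector constraints or, for $d=1$, as Round-UFP with uniform capacities.

### 1.1 Prior Work

When all windows coincide, TVP is the *vector packing* problem. Chekuri and Khanna [CK04] gave an $O(\log d)$-approximation for fixed $d$. The asymptotic ratio was improved to $\ln d+O(1)$ by Bansal, Caprara and Sviridenko [BCS09] and by Bansal, Eliáš and Khan [BEK16]. Sandeep [S21] proved that a ratio of $c\log d$ is NP-hard to achieve, for some $c>0$ and every large fixed $d$.

For $d=1$, TVP is *temporal bin packing* [DFI20]. Kar, Khan and Wiese [KKW22] gave an asymptotic $(2+\varepsilon)$-approximation and ruled out an asymptotic approximation scheme.

For general $d$, replacing every demand by its largest coordinate gives an $O(d)$-approximation. Epstein and Levy [EL08] gave competitive algorithms for the online version. Online, a nearly linear ratio is unavoidable even without departures [ACKS13]. To our knowledge, no offline ratio $o(d)$ was known, and the best offline lower bound was the $\Omega(\log d)$ inherited from [S21].

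Logarithmic ratios are known when jobs may be preempted and migrated. For jobs with enough slack, Sarpatwar, Schieber and Shachnai [SSS18] obtain a ratio of $O(\log d)$ when the windows are long, and $O(\log d\log^*T)$ in general, where $T$ is the time horizon. Other work on jobs with fixed windows minimizes the total time for which hosts are in use [BFM+20, MAMR23], or the peak load on a fixed number of hosts [H26].

### 1.2 Contributions and Techniques

Our main result (Section 3) determines the polynomial-time approximability of TVP up to a factor of $O(\log^2 d)$. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no polynomial-time algorithm uses at most
$$c_0\frac{d}{\log^2 d}\cdot\mathrm{OPT}+o(\log n)$$
hosts, where $c_0>0$ is an absolute constant and $d$ is any large fixed dimension. Under the Exponential Time Hypothesis (ETH), even time $n^{O((\log\log n)^\gamma)}$ does not suffice, for some $\gamma=\gamma(d)>0$.

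The reduction also shows that the chromatic number has no constant-factor approximation in time single-exponential in the treewidth, unless $\mathsf{FPT}=\mathsf{W[1]}$. Lokshtanov, Marx and Saurabh [LMS18] ruled out such a running time for exact algorithms under ETH.

In Section 4 we show that the additive term in the lower bound is tight, and that its running time is nearly tight. The ratio $\ln d+O(1)$ is attainable in polynomial time with $O(d\log d\log n)$ additional hosts, and in time $n^{O(\log\log n)}$ with none. By [S21], this ratio is optimal up to a constant factor unless NP has quasi-polynomial-time algorithms.

The hard instances are trees of depth $L=\Theta(d/\log d)$ with $m$ jobs at each node, and a time slot is a path from the root to a leaf. A job near the root is placed once for all continuations, so the branches act as an adversary. This link between trees and online games is used for coloring in [DK17]. We take $m$ logarithmic in the size of the input, so a node can have $2^{O(m)}$ children.

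We reduce from the list version of parameterized constraint satisfaction, shown hard by Guruswami, Ren and Sandeep [GRS24]. A host with a few jobs is committed to more information than a single job carries. We let this information hold symbols of an encoded assignment; for the use of codes in parameterized inapproximability, see [KLM19]. Each branch is a *test* that forbids a short list of symbols, and we keep only tests that no satisfying assignment fails often. If the constraints are not list satisfiable, some sequence of tests limits the average host to $O(\log L)$ jobs.

The main difficulty is the number of resources. Checking membership in a list directly takes one resource for each possible symbol. We instead spread the check over three jobs, using a private simultaneous messages protocol in the sense of Feige, Kilian and Naor [FKN94]. Privacy makes the distribution of the messages independent of the satisfying assignment, so the reduction can create the right jobs without knowing it. All the checks made by the jobs of one level then fit into $O(\log L)$ resources.

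The algorithm follows the two-phase scheme that [SSS18], building on [BCS09], uses for preemptive jobs. It selects $O(\mathrm{OPT}\log d)$ configurations, bounds the remaining $\ell_\infty$ load at all times simultaneously, and packs the remainder as scalars. We select the configurations deterministically with an exponential potential, in the manner of Young [Y95].

## 2 Preliminaries

A job $j$ is *active* at time $t$ if $t\in\chi_j$. A *configuration* is a set of jobs that can share a host. The set of active jobs is maximal only at release times, so we may assume that there are $T\le n$ time slots. An instance is *laminar* if any two windows are nested or disjoint. We assume $d\ge2$, and $\log$ denotes the base-2 logarithm.

In a configuration, the jobs active at any one time satisfy
$$\sum_j\|\bar s_j\|_\infty\le d. \tag{1}$$
The *scalar load* of a set of jobs is the maximum, over $t$, of the sum of $\|\bar s_j\|_\infty$ over its jobs active at $t$. By (1), the scalar load of $J$ is at most $d\cdot\mathrm{OPT}$. Hence the following standard lemma gives an $O(d)$-approximation.

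**Lemma 1.** *Jobs of scalar load $\ell$ can be assigned to $4\ell+1$ hosts in polynomial time.*

*Proof.* Give job $j$ the size $\|\bar s_j\|_\infty$. Run First Fit in order of release times, separately on the sizes at most $1/2$ and on the larger sizes. In the first group, a job opens host $K$ only if $K-1$ hosts are more than half full at its release time. Thus $K\le2\ell+1$. In the second group, at most $2\ell$ jobs are active at once, so $2\ell$ hosts are used. ∎

A *2CSP* has $\kappa$ variables with domain $[N]$, and at most one constraint on each pair of distinct variables. It is *$r$-list satisfiable* if every variable $v$ can be given a set $A_v$ of at most $r$ values so that each constraint $(v,v')$ is satisfied by some pair in $A_v\times A_{v'}$. Deciding satisfiability is $\mathsf{W[1]}$-hard with parameter $\kappa$. We use two known results.

**Theorem 1** (Guruswami, Ren and Sandeep [GRS24]). *For every integer $r>1$ there are an integer $\psi$ and a polynomial-time transformation with the following properties. It maps a 2CSP with $\kappa_0>\psi$ variables and domain size $N_0$ to a 2CSP with at most $\kappa_0^\psi$ variables and domain size at most $N_0^\psi$. If the input is satisfiable, so is the output. Otherwise, the output is not $r$-list satisfiable.*

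**Lemma 2** (Antoniadis et al. [AHL+11]). *Given intervals and an integer $K$, one can color the intervals with $K$ colors, in polynomial time, so that at every point the numbers of intervals of any two colors differ by at most one.*

Finally, ETH implies that 3-colorability of graphs with $n_0$ vertices cannot be decided in time $2^{o(n_0)}$ [IPZ01].

## 3 Hardness of Approximation

Fix an integer $b\ge1$ and let $L=2^b$. The jobs will be divided into *rounds* $1,\dots,L$. In this section $j,k,l,p$ denote rounds, and the constants hidden in $O(\cdot)$ may depend on $b$.

Section 3.1 shows how demand vectors can enforce prefix relations between jobs. Section 3.2 describes the instances in terms of these relations. Section 3.3 proves a gap of $\Omega(L/b)$ with $2(b+2)L$ resources.

### 3.1 Encoding Prefixes by Demands

Suppose that each job has $b+2$ strings, called its *labels*. For each $k$ and $i$, the $i$th labels of the jobs of round $k$ come from a fixed product of finite sets, of size at most $Q$. A job of round $p$ also has, for each $k<p$ and each $i$, a *request*. This is a possibly empty prefix of a string in that product.

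A job of round $k$ and a job of round $p>k$ are *compatible* if, for every $i$, the $i$th request of the latter to round $k$ is a prefix of the $i$th label of the former. Distinct jobs of the same round are never compatible.

**Lemma 3.** *There are demands in $[0,1]^{2(b+2)L}$ such that a set of jobs has total demand at most $1$ in every coordinate if and only if its jobs are pairwise compatible. The demands are explicit multiples of $(2L)^{-(Q+1)}$.*

*Proof.* Let $\varepsilon=1/(2L)$, and fix $k$ and $i$. Rank the possible $i$th labels of round $k$ lexicographically, starting from $1$. The labels that extend a given request form an interval $[\alpha^-,\alpha^+]$ of ranks. Create a resource with the following demands:

- a job of round $k$ whose label has rank $\alpha$ demands $1-L\varepsilon^{\alpha+1}$;
- a job of a later round demands $\varepsilon^{\alpha^++1}$, where $[\alpha^-,\alpha^+]$ is the interval of its request;
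- a job of an earlier round demands $0$.

Create a second resource in the same way, with the order of the labels reversed.

Two jobs of round $k$ each demand more than $1/2$ of these resources. If $\alpha>\alpha^+$, the later job demands at least $\varepsilon^\alpha=2L\varepsilon^{\alpha+1}$ of the first resource, so the two jobs exceed its capacity. The case $\alpha<\alpha^-$ is symmetric. Thus incompatible jobs never fit together.

Conversely, a pairwise compatible set has at most one job per round. If it has a job of round $k$, of rank $\alpha$, its demand for the first resource is at most $1-L\varepsilon^{\alpha+1}+(L-1)\varepsilon^{\alpha+1}\le1$. Otherwise that demand is at most $L\varepsilon^2\le1$. The second resource is symmetric. ∎

### 3.2 The Construction

**Constants.** Let $\delta=L^{-3}$ and $W_1=W=2L^8$. For $k=1,\dots,L$ in turn, define:

- $\lambda_k=L^3W_k$ and $\beta_k=4\lambda_k/\delta^2$;
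- $F_k=\mathbb F_2^{\beta_k}$ and $Y_k=F_k\times F_k$;
- $\mathcal L_k$, the family of subsets of $Y_k$ of size $\lambda_k^2$, called *lists*;
- $\mathcal P_k$, the set of tuples $(\pi_l)_{k<l\le L}$ of permutations of $Y_k$, called *pads*;
- $G_k$, a set of $|\mathcal P_k||\mathcal L_k|/\delta$ *tags*;
- $W_{k+1}=W_k|G_k|$.

Set $r=2L\lambda_L/\delta^2$. All these objects depend only on $b$. Since $\lambda_k<|F_k|$, every list is a proper subset of $Y_k$.

**Cells and keys.** Let $\Pi$ be a 2CSP with $\kappa$ variables and domain $[N]$. Put $\varphi=\prod_{k<l}|F_k|^{-\kappa}$. Let $q$ be the least power of two with $q\ge bW/\varphi$ and $q^b\ge\log N$.

Let $\Sigma=\mathbb F_2^{\log q}$. The elements of $\mathcal Z=\Sigma^b$ are *cells*. Their number $Z=q^b$ satisfies
$$\max\{2^\kappa,\log N\}\le Z\le 2^{O(\kappa)}+O(\log N). \tag{2}$$

A *key* of round $k$ is an element $x=(z,g_k,\dots,g_L)$ of $X_k=\mathcal Z\times G_k\times\dots\times G_L$. We write $z(x)$ for its cell. The number
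$$m=W_k|X_k|=WZ\prod_{j=1}^L|G_j|$$
does not depend on $k$, and $m=\Theta(Z)$.

We also give the rounds distinct *names* $c_1,\dots,c_L\in\{0,1\}^b$.

**Codes and seeds.** For each $k$, fix a code $E_k:[N]\to F_k^{\mathcal Z}$ in which distinct codewords agree in at most $2Z/\beta_k$ positions. The Gilbert–Varshamov greedy procedure finds one in time $2^{O(Z)}$. Indeed, each chosen word excludes at most
$$2^Z|F_k|^{Z-2Z/\beta_k}=2^{-Z}|F_k|^Z$$
words, and $2^Z\ge N$.

A *seed* consists of two $\mathbb F_2$-affine maps $h_{k,l,v},\mu_{k,l,v}:\mathcal Z\to F_k$ for all rounds $k<l$ and all variables $v$. By (2), there are $(2Z)^{O(\kappa)}\le2^{O(Z)}$ seeds. We build one instance for each seed.

Fix a seed. For $a\in[N]$ and $z\in\mathcal Z$, let
$$f_{k,l,v}(a,z)=E_k(a)[z]+\mu_{k,l,v}(z).$$
For a constraint $e=(v,v')$, define the following elements of $Y_k$:
$$h_{k,l,e}(z)=\big(h_{k,l,v}(z),\,h_{k,l,v'}(z)\big),\qquad f_{k,l,e}(a,a',z)=\big(f_{k,l,v}(a,z),\,f_{k,l,v'}(a',z)\big).$$

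**Tests.** A *test* for round $k$ is a pair $(e,\Lambda)$, where $e$ is a constraint and $\Lambda:X_k\to\mathcal L_k$. It is *admissible* if, for every $l>k$ and every pair $(a,a')$ that satisfies $e$,
$$\big|\{x\in X_k:\ f_{k,l,e}(a,a',z(x))\in\Lambda(x)\}\big|\le\delta|X_k|. \tag{3}$$
There are $2^{O(Z)}$ tests, and admissibility can be checked in time $2^{O(Z)}$.

Each test also gives every key $x\in X_k$ a pad $\pi^x=(\pi^x_l)_{l>k}$, as follows. Call two keys equivalent if they have the same list and differ at most in the tag $g_k$. Cut each equivalence class into *groups* of exactly $|\mathcal P_k|$ keys, leaving fewer than $|\mathcal P_k|$ *leftover* keys. Within each group, use every pad exactly once. Give the leftover keys arbitrary pads.

For each choice of $(z,g_{k+1},\dots,g_L)$ there are at most $|\mathcal L_k|$ classes. Hence at most $\delta|X_k|$ keys are leftover.

**Views.** For $k<p$, a *$(k,p)$-record* consists of

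- a permutation $\pi_{k,l}$ of $Y_k$ for each $l$ with $p\le l\le L$, and
- a pair $(P_{k,l},u_{k,l})\in\mathcal L_k\times Y_k$ with $u_{k,l}\notin P_{k,l}$, for each $l$ with $k<l<p$.

Let $\mathcal R_{k,p}$ be the set of these records. A *view* of round $p$ is an element of $\mathcal V_p=\prod_{k<p}\mathcal R_{k,p}$.

A uniformly random permutation maps a list and a point outside it to a uniformly random pair of the same kind. This gives the privacy property on which the reduction rests.

**Property 1.** *Fix a list $P\in\mathcal L_k$ and points $y_l\in Y_k\setminus P$ for $k<l<p$. The map*
$$\pi\ \mapsto\ \Big((\pi_l)_{l\ge p},\ \big(\pi_l(P),\pi_l(y_l)\big)_{k<l<p}\Big)$$
*from $\mathcal P_k$ to $\mathcal R_{k,p}$ takes every value equally often.*

In particular, $|\mathcal R_{k,p}|$ divides $|G_k|$, and so $|\mathcal V_p|$ divides $W_p$.

**Jobs.** Form a tree whose nodes at depth $p$, for $0\le p\le L$, are the sequences $((e_1,\Lambda_1),\dots,(e_p,\Lambda_p))$ of admissible tests for rounds $1,\dots,p$. The time slots are the leaves, in depth-first order.

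At each node of depth $p\ge1$, create $W_p/|\mathcal V_p|$ jobs of round $p$ for every key in $X_p$ and every view in $\mathcal V_p$. Their window is the set of leaves below the node. Thus the node has $m$ jobs, exactly $W_p$ of which have any given key, and the instance is laminar.

Consider a job of round $k$ with key $x=(z,g_k,\dots,g_L)$. The tests $(e_j,\Lambda_j)$ are those of its node, and the permutations $\pi_{j,k}$ for $j<k$ are taken from its view. Its labels are:

- **(A)** for each $i\in[b]$, the single symbol $z_i$;
- **(B)** the string $(g_L,\pi^x_L,\ g_{L-1},\pi^x_{L-1},\ \dots,\ g_{k+1},\pi^x_{k+1})$;
- **(C)** the symbols $\pi_{j,k}(h_{j,k,e_j}(z))$ for $j=1,\dots,k-1$, followed by the lists $\pi^x_l(\Lambda_k(x))$ for $l=k+1,\dots,L$.

Now consider a job of round $p$ with key $(z,g_p,\dots,g_L)$. In terms of its own key and view, its requests to round $k<p$ are:

- **(A)** for each $i\in[b]$, the symbol $z_i$ if $c_k(i)=c_p(i)$, and the empty string otherwise;
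- **(B)** the string $(g_L,\pi_{k,L},\ \dots,\ g_p,\pi_{k,p})$;
- **(C)** the string $(u_{1,k},\dots,u_{k-1,k},\ P_{k,k+1},\dots,P_{k,p-1})$.

The demands are given by Lemma 3, with $Q=O(Z)$. This completes the construction. All instances together can be written down in time $2^{O(Z)}$.

### 3.3 Analysis

We first show that three jobs on one host carry out a test.

**Lemma 4.** *Consider pairwise compatible jobs of rounds $k<l<p$ at nodes of one root-to-leaf path. If the first has key $x$ and the second has cell $z'$, then $h_{k,l,e_k}(z')\notin\Lambda_k(x)$.*

*Proof.* By (B), the permutation $\pi_{k,l}$ in the view of the second job equals $\pi^x_l$. Now apply (C) to the third job and each of the other two. In the view of the third job,
$$P_{k,l}=\pi^x_l(\Lambda_k(x))\qquad\text{and}\qquad u_{k,l}=\pi^x_l(h_{k,l,e_k}(z')).$$
Every view has $u_{k,l}\notin P_{k,l}$, and the claim follows. ∎

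#### 3.3.1 Satisfiable Instances

Let $\sigma$ be a satisfying assignment of $\Pi$. A *state* is an array $\omega\in\Sigma^{[b]\times\{0,1\}}$. Its cell in round $k$ is $\omega^k=(\omega_{i,c_k(i)})_{i\in[b]}$. A state is *honest* if
$$h_{k,l,v}(\omega^l)=f_{k,l,v}(\sigma_v,\omega^k)\qquad\text{for all }k<l\text{ and all }v. \tag{4}$$

**Lemma 5.** *For some seed there is a set $\mathcal O$ of at least $(1-\delta)WZ$ honest states such that, for every round $k$ and cell $z$, at most $W$ states $\omega\in\mathcal O$ have $\omega^k=z$.*

*Proof.* Choose the seed uniformly at random. The maps in it are mutually independent, and each has uniform, pairwise independent values. Hence each state is honest with probability $\varphi$.

Moreover, two states $\omega,\tilde\omega$ are honest independently if $(\omega^k,\omega^l)\ne(\tilde\omega^k,\tilde\omega^l)$ for all $k<l$. Indeed, in each equation (4), at least one of the maps $h_{k,l,v}$ and $\mu_{k,l,v}$ is then evaluated at two different points.

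Retain each honest state independently with probability $\xi=W/(\varphi Z)\le1$. There are $Z^2$ states, so $WZ$ are retained in expectation.

Fix a round $j$ and a cell $z$. The $Z$ states with $\omega^j=z$ have $b$ free entries. Let $S$ be the number of them that are retained, so that $\mathbb E[S]=W$. If two of these states differ in all free entries, their cells differ in every round other than $j$, because the names are distinct. Such states are therefore retained independently. At most $bZ^2/q$ ordered pairs agree in some free entry, and two distinct states are both retained with probability at most $\xi^2\varphi$. Hence
$$\mathrm{Var}[S]\le W+\frac{bZ^2}{q}\,\xi^2\varphi=W+\frac{bW^2}{q\varphi}\le2W.$$
It follows that $\mathbb E[\max\{S-W,0\}]\le\sqrt{2W}$.

For every round and cell, delete states in excess of $W$. The expected number of deletions is at most $LZ\sqrt{2W}=\delta WZ$. Some outcome therefore leaves at least $(1-\delta)WZ$ states. ∎

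**Lemma 6.** *If $\Pi$ is satisfiable, then the instance of some seed has $\mathrm{OPT}\le2m$.*

*Proof.* Take the seed and the set $\mathcal O$ from Lemma 5. Open a *main* host for each pair $(\omega,g)$ with $\omega\in\mathcal O$ and $g\in G_1\times\dots\times G_L$. There are between $(1-\delta)m$ and $m$ main hosts. In addition, open $m/L$ *spare* hosts for each round.

The key of host $(\omega,g)$ in round $k$ is $x_k=(\omega^k,g_k,\dots,g_L)$. Each key of round $k$ belongs to at most $W_k$ main hosts.

Fix a node of depth $p\ge1$, and put $y_{k,l}=h_{k,l,e_k}(\omega^l)$. Call the host *alive* at this node if

1. for every $k<p$, the key $x_k$ is not leftover, and
2. for all $k<l<p$, we have $y_{k,l}\notin\Lambda_k(x_k)$.

For each $k$, the first condition fails for at most $W_k\cdot\delta|X_k|=\delta m$ hosts. If $e_k=(v,v')$, then (4) gives $y_{k,l}=f_{k,l,e_k}(\sigma_v,\sigma_{v'},\omega^k)$. By (3), the second condition therefore fails for at most $\delta m$ hosts for each pair $k<l$. Since $1+L+\binom L2\le L^2$, the number of alive hosts is at least $(1-L^2\delta)m=m-m/L$.

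An alive host *asks for* a job of this node with key $x_p$ and the following view. For each $k<p$, its $(k,p)$-record is
$$\Big((\pi^{x_k}_l)_{l\ge p},\ \big(\pi^{x_k}_l(\Lambda_k(x_k)),\ \pi^{x_k}_l(y_{k,l})\big)_{k<l<p}\Big). \tag{5}$$
This is a valid record by the second condition.

We claim that every alive host can be served. Fix a key $(z,g_p,\dots,g_L)$ and a view. There are at most $W$ states $\omega\in\mathcal O$ with $\omega^p=z$. For each of them, choose the tags $g_{p-1},g_{p-2},\dots,g_1$ in this order.

The record (5) and the two conditions for index $k$ depend only on $\omega$ and $g_k,\dots,g_L$. When $g_k$ is chosen, the key $x_k$ must lie in a group whose list avoids all the points $y_{k,l}$ with $k<l<p$. These points do not depend on $g_k$. By Property 1, exactly a $1/|\mathcal R_{k,p}|$ fraction of such a group produces the prescribed record. So there are at most $|G_k|/|\mathcal R_{k,p}|$ choices for $g_k$.

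Consequently, the given key and view are asked for by at most
$$W\prod_{k<p}\frac{|G_k|}{|\mathcal R_{k,p}|}=\frac{W_p}{|\mathcal V_p|}$$
hosts. This is exactly the number of such jobs at the node, which proves the claim.

Give each alive host the job it asks for. At most $m/L$ jobs of the node remain, and we put them on distinct spare hosts of round $p$. Do this at every node.

Nodes of equal depth have disjoint windows, so the spare hosts are feasible. At any time, a main host runs at most one job from each node of a root-to-leaf path. Consider two of these jobs, of rounds $k<p$. They satisfy (A) because both cells come from $\omega$. They satisfy (B) because both use the tags $g$, and the later view contains $\pi^{x_k}_l$ for all $l\ge p$. Label (C) of the earlier job consists of the symbols $\pi^{x_j}_k(y_{j,k})$ for $j<k$, followed by the lists $\pi^{x_k}_l(\Lambda_k(x_k))$ for $l>k$. By (5), request (C) of the later job is a prefix of it.

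Hence the jobs are pairwise compatible, and the assignment is feasible by Lemma 3. ∎

#### 3.3.2 Instances That Are Not List Satisfiable

The next lemma supplies the tests. Its proof uses the Johnson bound for list recovery.

**Lemma 7.** *Suppose that $\Pi$ is not $r$-list satisfiable, and fix any seed and any round $k$. For every variable $v$ and key $x\in X_k$, let $\Lambda_v(x)\subseteq F_k$ have size $\lambda_k$. Then there is a constraint $e=(v,v')$ for which the test $(e,\ x\mapsto\Lambda_v(x)\times\Lambda_{v'}(x))$ is admissible.*

*Proof.* For $l>k$, let $A_{v,l}$ be the set of values $a$ such that $f_{k,l,v}(a,z(x))\in\Lambda_v(x)$ for more than $\delta|X_k|$ keys $x$. Suppose that $A=|A_{v,l}|$ is positive.

For a key $x$, let $\nu(x)$ count the values $a\in A_{v,l}$ with $f_{k,l,v}(a,z(x))\in\Lambda_v(x)$. Its average over all keys exceeds $\delta A$. By the Cauchy–Schwarz inequality, at least $\nu(x)^2/\lambda_k$ ordered pairs $(a,a')\in A_{v,l}^2$ have $f_{k,l,v}(a,z(x))=f_{k,l,v}(a',z(x))$.

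For $a\ne a'$, this equality holds for at most a fraction $2/\beta_k=\delta^2/(2\lambda_k)$ of the keys, by the choice of $E_k$. Averaging over $x$ gives
$$\frac{\delta^2A^2}{\lambda_k}\le A+\frac{\delta^2A^2}{2\lambda_k},$$
and so $A\le2\lambda_k/\delta^2$.

Thus $A_v=\bigcup_{l>k}A_{v,l}$ has at most $r$ elements. Since $\Pi$ is not $r$-list satisfiable, some constraint $e=(v,v')$ has no satisfying pair in $A_v\times A_{v'}$. Every pair $(a,a')$ that satisfies $e$ therefore has $a\notin A_v$ or $a'\notin A_{v'}$. In either case (3) holds for all $l>k$. ∎

**Lemma 8.** *If $\Pi$ is not $r$-list satisfiable, then the instance of every seed has $\mathrm{OPT}\ge(L-1)m/(2b+3)$.*

*Proof.* Fix a feasible assignment to $H$ hosts. We may assume $H\le Lm$. We walk down the tree and choose one test in each step, considering only the jobs at the nodes we visit. These jobs have a common time slot, so those on any one host are pairwise compatible.

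Consider step $k$, when the tests for rounds $1,\dots,k-1$ have been chosen. A host *knows* a pair $(i,c)\in[b]\times\{0,1\}$ if it has a job of some round $j<k$ with $c_j(i)=c$. It is *committed* to a round $l\ge k$ if it knows $(i,c_l(i))$ for every $i$.

If a host is committed to $l$, then by (A) its present jobs determine the cell of any job of round $l$ that it may receive. Call this its *cell for $l$*. If it is committed to $k$, then by (B) they also determine the tags $g_k,\dots,g_L$, and hence its *key for $k$*.

For $x\in X_k$, let $\mathcal H_x$ be the set of hosts that are committed to $k$ with key $x$. Call $x$ *crowded* if $|\mathcal H_x|>L^2W_k$. The sets $\mathcal H_x$ are disjoint, so there are at most $Lm/(L^2W_k)=|X_k|/L$ crowded keys.

For an uncrowded key $x$ and a variable $v$, collect the values $h_{k,l,v}(z')$, where $z'$ is the cell for $l$ of a host in $\mathcal H_x$ that is committed to a round $l>k$. There are at most $L\cdot L^2W_k=\lambda_k$ such values. Extend them to a set $\Lambda_v(x)$ of size $\lambda_k$. For crowded keys, choose $\Lambda_v(x)$ arbitrarily.

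Move to the child given by the admissible test of Lemma 7. At most $m/L$ jobs of this child have a crowded key.

After $L$ steps, the path carries $Lm$ jobs, and at most $m$ of them have crowded keys. List the jobs of one host in order of rounds. Call a job of round $k$ *novel* if the host was not committed to $k$ at step $k$. The first job is novel and makes $b$ pairs known. Each further novel job makes at least one more of the $2b$ pairs known. Hence the host has at most $b+1$ novel jobs.

Suppose that the host has three consecutive jobs, of rounds $k<l<p$, of which the first two are not novel. We claim that the key $x$ of the first job is crowded.

The first job makes no new pair known. Hence the host was already committed to both $k$ and $l$ at step $k$. It belongs to $\mathcal H_x$, and its cell for $l$ at that step is the cell $z'$ of the second job. If $x$ were uncrowded, our choice of lists would give $h_{k,l,e_k}(z')\in\Lambda_k(x)$. This contradicts Lemma 4 and proves the claim.

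Therefore every job of the host with an uncrowded key is novel, or immediately precedes a novel job, or is one of the last two. There are at most $(b+1)+b+2=2b+3$ such jobs. Summing over the hosts gives $Lm\le(2b+3)H+m$. ∎

#### 3.3.3 The Lower Bound

**Theorem 2.** *There are constants $c_0>0$ and $d_0$ such that the following holds for every fixed $d\ge d_0$. Let $\mathcal A$ be an algorithm that uses at most $c_0(d/\log^2d)\,\mathrm{OPT}+o(\log n)$ hosts on every laminar instance of TVP with $d$ resources.*

1. *If $\mathcal A$ runs in polynomial time, then $\mathsf{FPT}=\mathsf{W[1]}$.*
2. *For some $\gamma=\gamma(d)>0$, if $\mathcal A$ runs in time $n^{O((\log\log n)^\gamma)}$ times a polynomial in the input length, then ETH fails.*

*Proof.* Let $b$ be the largest integer with $2(b+2)2^b\le d$, and give all jobs demand zero for the unused resources. Then $b\le\log d$ and $L>d/(4(b+3))$. For suitable $c_0$ and $d_0$, the ratio $\rho=c_0d/\log^2d$ therefore satisfies
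$$2\rho+1<\frac{L-1}{2b+3}.$$

Given a 2CSP $\Pi_0$, apply Theorem 1 with the constant $r$ of Section 3.2, and let $\Pi$ be the result. Build the instance of every seed and run $\mathcal A$ on it. Accept if some solution uses at most $(2\rho+1)m$ hosts.

Each instance has $n\le2^{O(m)}$ jobs, so the additive term of $\mathcal A$ is at most $m$ once $m$ exceeds a constant. For smaller $m$, both $\kappa$ and $N$ are bounded by (2), and we use exhaustive search. By Lemmas 6 and 8, we accept if and only if $\Pi_0$ is satisfiable.

If $\mathcal A$ runs in polynomial time, then by (2) the total time is $2^{O(Z)}=2^{2^{O(\kappa)}}N^{O(1)}$. Since $\kappa\le\kappa_0^\psi$ and $N\le N_0^\psi$, this is a fixed-parameter algorithm for 2CSP. The first claim follows.

For the second claim, take a graph with $n_0$ vertices and split its vertices evenly into $\kappa_0=\lfloor(\epsilon\log n_0)^{1/\psi}\rfloor$ parts, where $\epsilon>0$ is a small constant. Let $\Pi_0$ have one variable for each part, whose values are the 3-colorings of that part. The constraint on two parts requires their union to be properly colored.

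Then $\kappa\le\epsilon\log n_0$ and $\log N=O(n_0/\kappa_0)$. If $\epsilon$ is small enough, the term $2^{O(\kappa)}$ in (2) is $O(\sqrt{n_0})$, so $Z=O(n_0/\kappa_0)$. With $\gamma=1/(2\psi)$, we decide 3-colorability in time $2^{O(Z(\log Z)^\gamma)}=2^{o(n_0)}$. ∎

**Corollary 1.** *Unless $\mathsf{FPT}=\mathsf{W[1]}$, no algorithm approximates the chromatic number of an $n$-vertex graph within a constant factor in time $2^{O(w)}n^{O(1)}$, even when given a path decomposition of width $w$.*

*Proof.* In each constructed instance, join two jobs by an edge if they are incompatible and their windows intersect. By Lemma 3, the chromatic number of this graph is $\mathrm{OPT}$. The sets of active jobs form a path decomposition of width less than $Lm=O(Z)$. Choose $b$ so that the gap $(L-1)/(4b+6)$ exceeds the approximation factor, and argue as in Theorem 2. ∎

## 4 Logarithmic Approximation

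The instances of Section 3 have $m=\Theta(\log n)$. We now show that the hardness is confined to optima of about this size.

Let $\theta$ be the largest power of two with $\theta\le\frac14(2d+1)^{-d}$. A job is *small* if $\|\bar s_j\|_\infty\le\theta$, and *large* otherwise. For a large job, put $a_j=\lceil\|\bar s_j\|_\infty/\theta\rceil$, so that $a_j\le2\|\bar s_j\|_\infty/\theta$. Let $B=2d/\theta$. By (1), the large jobs active at one time in a configuration satisfy $\sum_ja_j\le B$. In particular, there are at most $B$ of them.

### 4.1 The Algorithm

Let $\Delta=\lceil\ln d\rceil$ and $\eta=1/(B\Delta)$. The algorithm packs the small jobs separately. It then removes configurations of large jobs one at a time, favoring the times at which the remaining load is high.

> **Algorithm 1**
>
> 1. Pack the small jobs using Lemma 9. Let $U$ be the set of large jobs.
> 2. Record the solution that consists of the hosts opened so far, together with the packing of $U$ given by Lemma 1. If $U=\emptyset$, return the best recorded solution.
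> 3. For each time $t$, let $\ell_t=\sum_{j\in U:\,t\in\chi_j}a_j$ and $y_t=(1+\eta)^{\ell_t}$.
> 4. Find a configuration $C\subseteq U$ that maximizes $\sum_{j\in C}a_j\sum_{t\in\chi_j}y_t$.
> 5. Open a host for $C$, remove $C$ from $U$, and go to Step 2.

Step 4 is the usual dynamic program for large jobs (see, e.g., [CCKR11]). Its state at time $t$ is the set of chosen jobs that are active at $t$. This set must be feasible, and it must agree with the previous state on the jobs active at both times. There are $n^{O(B)}$ states. The weights have polynomial bit length and there are at most $n$ iterations, so the algorithm runs in polynomial time.

### 4.2 Analysis

**Lemma 9.** *The small jobs can be assigned to $4\,\mathrm{OPT}$ hosts in polynomial time.*

*Proof.* Jobs of demand zero can go anywhere. If $2^{-i-1}<\|\bar s_j\|_\infty\le2^{-i}$, round each coordinate of $\bar s_j$ up to a multiple of $2^{-i}/(2d)$. This adds at most $\|\bar s_j\|_\infty/d$ to each coordinate. By (1), the total rounded demand for any resource at any time is at most $2\,\mathrm{OPT}$.

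The *type* of a job is the index $i$ together with its rounded vector. Each $i$ has at most $(2d+1)^d$ types, and their coordinates are at most $2^{-i}$.

Apply Lemma 2 to each type with $K=4\,\mathrm{OPT}$ colors, and use the colors as hosts. At any time, a host has at most one more active job of each type than the average host. Its load on each resource is therefore at most
$$\frac{2\,\mathrm{OPT}}K+(2d+1)^d\sum_{i:\,2^{-i}\le\theta}2^{-i}=\frac12+2\theta(2d+1)^d\le1.$$
Since $\mathrm{OPT}$ is unknown, we try all $K\le4n$ and keep the smallest value for which the assignment is feasible. ∎

**Lemma 10.** *After at most $\lceil(\ln d+1)\,\mathrm{OPT}\rceil$ configurations have been removed, the scalar load of $U$ is at most $2\,\mathrm{OPT}+4d\Delta\ln n$.*

*Proof.* Define
$$\zeta=\ln(1+\eta)\in[\eta/2,\eta],\qquad \Phi=\sum_ty_t,\qquad D=\frac{\ln\Phi-\ln T}{\zeta}\ge0.$$
The entropy of the distribution $(y_t/\Phi)_t$ equals $\ln\Phi-\zeta\sum_ty_t\ell_t/\Phi$, and it is at most $\ln T$. Hence $\sum_ty_t\ell_t\ge\Phi D$.

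Let $C$ be the configuration chosen in Step 4, and let $x_t=\sum_{j\in C:\,t\in\chi_j}a_j$. An optimal solution partitions $U$ into at most $\mathrm{OPT}$ configurations, so
$$\sum_ty_tx_t\ge\frac{\Phi D}{\mathrm{OPT}}.$$

Since $\zeta x_t\le\eta B=1/\Delta$, we have $e^{-\zeta x_t}\le1-(1-\frac1{2\Delta})\zeta x_t$. Removing $C$ thus multiplies $\Phi$ by at most $1-(1-\frac1{2\Delta})\zeta D/\mathrm{OPT}$. It follows that $D$ is multiplied by at most $1-(1-\frac1{2\Delta})/\mathrm{OPT}$.

Initially $D\le\max_t\ell_t\le B\cdot\mathrm{OPT}$. Also, $(1-\frac1{2\Delta})(\ln d+1)\ge\ln d$. After the stated number of iterations, or earlier if $U$ becomes empty, we therefore have $D\le B\cdot\mathrm{OPT}/d$. The scalar load of $U$ is then at most
$$\theta\max_t\ell_t\le\frac{\theta\ln\Phi}{\zeta}=\theta D+\frac{\theta\ln T}{\zeta}\le2\,\mathrm{OPT}+4d\Delta\ln n.\qquad∎$$

**Theorem 3.** *For every fixed $d\ge2$, Algorithm 1 runs in deterministic polynomial time and uses at most*
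$$(\ln d+13)\,\mathrm{OPT}+16d\lceil\ln d\rceil\ln n+2$$
*hosts.*

*Proof.* Consider the solution recorded at the moment given by Lemma 10. It uses at most $4\,\mathrm{OPT}$ hosts for the small jobs, and at most $(\ln d+1)\,\mathrm{OPT}+1$ hosts for the removed configurations. By Lemma 1, it uses at most $8\,\mathrm{OPT}+16d\Delta\ln n+1$ hosts for the remaining jobs. ∎

A slightly superpolynomial running time removes the additive term.

**Theorem 4.** *For every fixed $d\ge2$, TVP has a deterministic $(\ln d+14)$-approximation algorithm whose running time is $n^{O(\log\log n)}$ times a polynomial in the input length.*

*Proof.* Let $K_0=16d\Delta\ln n+2$. If $\mathrm{OPT}\ge K_0$, then Algorithm 1 has ratio at most $\ln d+14$.

For each $K<K_0$, we also decide exactly whether the large jobs fit on $K$ hosts. If more than $BK$ of them are active at some time, they do not. Otherwise we use a dynamic program whose state at time $t$ is a feasible assignment of the large jobs active at $t$ to the $K$ hosts. Consecutive states must agree on their common jobs. There are at most $K^{BK}=n^{O(\log\log n)}$ states at each time.

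If $\mathrm{OPT}<K_0$, this finds an optimal packing of the large jobs. Together with Lemma 9, it gives a solution with at most $5\,\mathrm{OPT}$ hosts. We return the best solution found. ∎
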